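# Sharp Strichartz and spectral cluster estimates for matrix-valued Schrödinger operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study semiclassical Schrödinger operators with a smooth Hermitian matrix potential, with no assumption on the crossings of its eigenvalues. We prove Strichartz estimates for every at most quadratic potential, and $L^p$ bounds on spectral clusters for bounded potentials, in every dimension and for every $p\ge2$. The exponents differ from those of the scalar theory, and we show that they cannot be lowered. The proofs rest on Galilean covariance and on the conservation of the flux.

## 1. Introduction

### 1.1. Main results

This paper is devoted to $L^p$ estimates for the operator
$$P=-\frac{h^2}{2}\Delta+V(x)\quad\text{on } L^2(\mathbb R^d;\mathbb C^N),$$
where

- $d,N\ge1$, and $0<h\le1$ is the semiclassical parameter;
- $V$ is a smooth function, independent of $h$, with values in the Hermitian $N\times N$ matrices.

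We work under one of the following two conditions.

**Condition 1** (At most quadratic growth). For some $m\in[1,2]$ one has $|\nabla V(x)|\le C\langle x\rangle^{m-1}$, and $\partial^\alpha V$ is bounded for every $|\alpha|\ge2$.

**Condition 2** (Bounded potential). $V\in C_b^\infty$, that is, $V$ and all its derivatives are bounded.

We consider the propagator $U(t)=e^{-itP/h}$ and the spectral projector $\Pi_E=\mathbf 1_{[E-h,E+h]}(P)$. For $2\le p\le\infty$ and $c>0$, put
$$\gamma(p)=\frac12-\frac1p,\qquad \Omega_{E,c}=\{x:\operatorname{dist}(E,\operatorname{Spec}V(x))\ge c\}.$$
The set $\Omega_{E,c}$ stays away from the turning points, but it may contain crossings. A pair $(q,r)\in[2,\infty]^2$ is **admissible** if $2/q=d\gamma(r)$ and $(q,r,d)\ne(2,\infty,2)$.

In the **scalar case** $N=1$, the following facts are classical.

- (Dispersion) Under Condition 1, $\|U(t)\|_{L^1\to L^\infty}\le C(h|t|)^{-d/2}$ on a time interval independent of $h$ [Fu].
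- (Strichartz estimates) Consequently, $\|U(t)u\|_{L^q([0,1];L^r)}\le Ch^{-1/q}\|u\|_{L^2}$ for admissible pairs [KT].
- (Spectral clusters) Under Condition 2, $\|\Pi_E\|_{L^2\to L^p}\le Ch^{-\max\{\frac d2\gamma(p),\,d\gamma(p)-\frac12\}}$. On $\Omega_{E,c}$, the coefficient $\frac d2$ improves to $\frac{d-1}2$ [So, KTZ, SZ].

Our aim is to find what replaces these facts for **systems**.

**Problem 1**: Which dispersive and Strichartz estimates hold for a general matrix potential?

**Problem 2**: How large can the $L^p$ norm of a spectral cluster be?

The first theorem concerns Problem 1. We write $\|u\|_{\Sigma^\nu}=\|(1+|x|^2+|hD|^2)^{\nu/2}u\|_{L^2}$.

**Theorem 1** (Dispersive and Strichartz estimates). *Assume Condition 1.*

*(i) If $m=1$, then for $0<|t|\le1$,*
$$\|U(t)\|_{L^1\to L^\infty}\le C\Big((h|t|)^{-d/2}+(|t|/h)^d\Big).$$
*In particular, the free dispersive estimate holds for $|t|\le h^{1/3}$.*

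*(ii) Let $(q,r)$ be admissible. Let $\nu=0$ if $m=1$, and $\nu>\frac{2(m-1)}{3q}$ if $m>1$. Then*
$$\|U(t)u\|_{L^q([0,1];L^r)}\le Ch^{-\frac4{3q}}\|u\|_{\Sigma^\nu}.$$

For Problem 2, we introduce the exponents
$$\delta_k(p)=\max\Big\{\frac{2k}3\gamma(p),\ d\gamma(p)-\frac12\Big\}\qquad(k=d-1,\ d).$$
When $d\ge2$, the two branches of $\delta_{d-1}$ meet at $p_*=\frac{2(d+2)}{d-1}$.

**Theorem 2** (Spectral cluster estimates). *Assume Condition 2, and let $2\le p\le\infty$ and $c>0$. Uniformly for $E$ in a bounded interval:*

*(i) $\|\Pi_E\|_{L^2\to L^p(\mathbb R^d)}\le Ch^{-\delta_d(p)}$.*

*(ii) $\|\Pi_E\|_{L^2\to L^p(\Omega_{E,c})}\le Ch^{-\delta_{d-1}(p)}$, with an additional factor $(\log\frac2h)^{1/p_*}$ when $d\ge2$ and $p=p_*$.*

The time scale $h^{1/3}$ and the exponents of Theorems 1 (ii) and 2 are optimal. Put $N_d=2$ for $d\le3$ and $N_d=d+1$ for $d\ge4$. In the next two theorems, a bound containing $\varepsilon$ holds for every $\varepsilon>0$ and all sufficiently small $h$.

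**Theorem 3** (Optimality). *Let $N\ge N_d$.*

*(i) For each $m\in[1,2]$, there is a potential satisfying Condition 1 with the following property. Let $(q,r)$ be admissible and $0\le\nu\le1$. If the estimate*
$$\|U(t)u\|_{L^q([0,1];L^r)}\le Ch^{-a}\|u\|_{\Sigma^\nu}$$
*holds for all $h$, then $a\ge\frac4{3q}$. If it holds for one value of $h$, then $\nu\ge\frac{2(m-1)}{3q}$.*

*(ii) There is $V\in C_c^\infty$ such that, for $0<|t|\le1$ and $2\le p\le\infty$,*
$$\|U(t)\|_{L^1\to L^\infty}\ge h^{-\frac{2d}3+\varepsilon},\qquad \sup_{|E|\le1}\|\Pi_E\|_{L^2\to L^p}\ge h^{-\delta_d(p)+\varepsilon}.$$

*(iii) If $d\ge2$, there is $V\in C_b^\infty$ such that, for $2\le p\le\infty$,*
$$\sup_{|E|\le1}\|\Pi_E\|_{L^2\to L^p(\Omega_{E,1/4})}\ge h^{-\delta_{d-1}(p)+\varepsilon}.$$

A gap between the eigenvalues does not restore the scalar Strichartz estimates.

**Theorem 4** (Loss in the presence of a gap). *Let $d\ge2$ and $N=2$. There is $V\in C_b^\infty$, whose eigenvalues differ by at least $2$ everywhere, such that for every admissible pair,*
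$$\|U(\cdot)\|_{L^2\to L^q([0,1];L^r)}\ge h^{-\frac1q-\frac16\gamma(r)+\varepsilon}.$$

**Remark.** For $h=1$, Theorems 1 and 3 show that linear growth is the exact threshold for local Strichartz estimates with $L^2$ data to hold for all matrix potentials. Scalar potentials may grow quadratically.

**Remark.** The lower bounds identify powers of $h$ only. We do not determine possible logarithmic corrections, the endpoint value of $\nu$ when $m>1$, or the best exponents when $d\ge4$ and $2\le N\le d$.

### 1.2. Motivations and context

Matrix potentials describe molecules in the Born–Oppenheimer approximation and condensates with several components. Strichartz estimates are the usual tool for the corresponding nonlinear equations. Carles and Fermanian Kammerer [CF] had to prove their one-dimensional nonlinear adiabatic theorem without them. Hari [Ha, Section 2] points out that no Strichartz estimate is known for at most quadratic matrix potentials, and therefore works with a smaller class of potentials without crossings. Theorems 1 and 3 settle this question.

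Two lines of earlier work are close to ours.

- The first goes through resolvent bounds. Fermanian Kammerer and Rousse [FR] obtain estimates of Strichartz type for crossings at isolated points, under a generalized non-trapping assumption.
- The second concerns scalar equations with Lipschitz metrics, where the scales $h^{1/3}$ and $h^{2/3}$ also appear [SS, Ta, Sm]. There, Koch, Smith and Tataru [KST] reach the exponent $\delta_{d-1}(p)$ in dimension two, up to logarithms. In higher dimensions, [Sm] and [KST] cover $p\le\frac{2(d+1)}{d-1}$ and $p>\frac{6d-2}{d-1}$, respectively.

The eigenvalues of a smooth Hermitian matrix are Lipschitz functions, which explains the analogy. The scalar results cannot be applied to them, however, because the eigenprojectors may be discontinuous and the modes do not decouple. Our upper bounds use neither a diagonalization nor a classical flow.

Several ideas are borrowed. Recovering a kernel from its regularity under a group of unitary operators goes back to Beals [Be] and Cordes [Co]. In Section 4.3 we use slabs whose width depends on the size of the function, and we absorb the long-time interactions in a $TT^*$ inequality. This scheme comes from [KST]; the new ingredient is the kernel bound of Proposition 4.2. Long-lived states on the upper sheet of a conical intersection were found by Slonczewski [Sl], and the associated resonances were studied in [FLN]. Our lower bounds use states of this kind.

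### 1.3. Simple case (affine potential)

We explain the method informally for $d=1$ and $V=V_0+xV_1$. Write the kernel of $U(t)$ as $e^{i(x-y)^2/2ht}b(t,x,y)$. A Galilean transformation turns a shift of the endpoint $x$ into a motion of the potential. It follows that $e^{i(x-y)^2/2ht}\partial_xb$ is the kernel of
$$\frac1{ih}\int_0^t\frac st\,U(t-s)V_1U(s)\,ds.$$
This operator has norm $O(t/h)$, whatever $V_0$ is. Thus $b$ varies on the scale $h/t$, while the phase is almost affine on the scale $(ht)^{1/2}$. If $\ell$ is the smaller of these two scales, unitarity forces $b=O(\ell^{-1})$. The two scales coincide at $t=h^{1/3}$, where $\ell=h^{2/3}$. Section 3 makes this argument rigorous.

### 1.4. The example of the Jahn–Teller Hamiltonian

Let $d=N=2$, and let $V\in C_b^\infty$ satisfy
$$V(x)=\begin{pmatrix}x_1&x_2\\x_2&-x_1\end{pmatrix}+O(|x|^2)\quad\text{as }x\to0.$$

**Proposition 1.1.** *As $h\to0$,*
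$$\sup_{|E|\le1}\|\Pi_E\|_{L^2\to L^\infty}=h^{-\frac23+o(1)},\qquad\|U(\cdot)\|_{L^2\to L^4([0,1]\times\mathbb R^2)}=h^{-\frac13+o(1)}.$$

The scalar bounds are $h^{-1/2}$ and $h^{-1/4}$. The proof is given at the end of Section 6.2.

### 1.5. Notation

We write $D=-i\nabla$, $\langle x\rangle=(1+|x|^2)^{1/2}$, $n=d-1$ and $x=(x_1,x')\in\mathbb R\times\mathbb R^n$. The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2$, and $\|\cdot\|_p$ to $L^p$. The relation $A\lesssim B$ means $A\le CB$, with $C$ independent of $h$ and of the other scale parameters. We fix a real radial $\chi\in C_c^\infty(\{|x|\le2\})$ equal to $1$ for $|x|\le1$. The Pauli matrices are $\sigma_1,\sigma_2,\sigma_3$.

## 2. Preliminaries

### 2.1. The propagator

Put $\mathcal N=1+|x|^2+|hD|^2$. Under Condition 1, every $u\in\mathscr S$ satisfies
$$\|Pu\|\lesssim\|\mathcal Nu\|,\qquad|\langle[P,\mathcal N]u,u\rangle|\lesssim h\langle\mathcal Nu,u\rangle.$$
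By the commutator theorem [FL], $P$ is essentially self-adjoint on $\mathscr S$, and $U(t)$ has norm at most $e^{C|t|}$ on $\Sigma^1$. Interpolation gives
$$\|U(t)u\|_{\Sigma^\nu}\lesssim\|u\|_{\Sigma^\nu}\qquad(|t|\le1,\ 0\le\nu\le1).\tag{2.1}$$

Suppose that $\|U(t)\|_{L^1\to L^\infty}\lesssim(h|t|)^{-d/2}$ for $0<|t|\le\tau$, where $\tau\le1$. Then [KT, Theorem 1.2] gives the admissible Strichartz estimates, with constant $Ch^{-1/q}$, on each interval of length $\tau$. Summing over these intervals yields
$$\|U(t)u\|_{L^q([0,1];L^r)}\lesssim(h\tau)^{-1/q}\|u\|.\tag{2.2}$$

### 2.2. Fourier multipliers

In the rest of this section and in Section 4, we assume $V\in C_b^\infty$. The constants there depend on $V$ **only through finitely many norms $\|\partial^\alpha V\|_\infty$ with $|\alpha|\ge1$**.

Let $\psi\in C_c^\infty(\mathbb R^d)$ and $\mu\ge h$. Taylor's formula for $V(y)-V(x)$ and Schur's test give
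$$[\psi(hD/\mu),V]=\frac h{i\mu}\nabla V\cdot(\nabla\psi)(hD/\mu)+O_{L^2\to L^2}\big((h/\mu)^2\big).\tag{2.3}$$
We also use Bernstein's inequality $\|\psi(hD/\mu)u\|_p\lesssim(\mu/h)^{d\gamma(p)}\|u\|$, and its version in a subset of the variables. By the *momenta* of a function we mean the support of its semiclassical Fourier transform.

### 2.3. Conservation of the flux

For $0<T\le1$, put
$$\Lambda_T=\frac ThP+i,\qquad[u]_T^2=\|u\|^2+\Big(\frac Th\Big)^2\|Pu\|^2.$$
Then $\|\Lambda_T^{-1}f\|$ is the supremum of $|\langle f,u\rangle|$ over $[u]_T\le1$. The next lemma is a stationary form of the local smoothing effect.

**Lemma 2.1.** *Let $\psi\in C_c^\infty$ be supported in $\{\xi_j\ge c\}$ or in $\{\xi_j\le-c\}$, with $c>0$. Then for $u\in H^2$,*
$$\sup_{s\in\mathbb R}\|\psi(hD)u\|_{L^2(\{x_j=s\})}\lesssim T^{-1/2}[u]_T.$$

*Proof.* We may assume that $\xi_1\ge c$ on $\operatorname{supp}\psi$. Put $w=\psi(hD)u$, $w(s)=w(s,\cdot)$ and
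$$J(s)=\operatorname{Re}\langle hD_1w(s),w(s)\rangle_{L^2(\mathbb R^n)}.$$
Since $V$ is Hermitian, $J'(s)=-\frac2h\operatorname{Im}\langle(Pw)(s),w(s)\rangle$. By (2.3),
$$\sup|J|\le\frac2h\|Pw\|\|w\|\lesssim\big(h^{-1}\|Pu\|+\|u\|\big)\|u\|\lesssim T^{-1}[u]_T^2.$$
Choose a real $\vartheta\in\mathscr S(\mathbb R)$ such that
$$\vartheta\ge1\text{ on }[0,1],\qquad\operatorname{supp}\hat\vartheta\subset[-c/2,c/2].\tag{2.4}$$
The function $\tilde w=\vartheta((x_1-s)/h)w$ has bounded momenta, contained in $\{\xi_1\ge c/2\}$. Hence
$$\frac c2\|\tilde w\|^2\le\operatorname{Re}\langle hD_1\tilde w,\tilde w\rangle=\int\vartheta\Big(\frac{x_1-s}h\Big)^2J(x_1)\,dx_1\lesssim h\sup|J|.$$
Bernstein's inequality in $x_1$ gives $\|w(s)\|^2\le\|\tilde w(s)\|^2\lesssim h^{-1}\|\tilde w\|^2$, which concludes the proof. ∎

### 2.4. Outline of the proof of Theorems 1–4

In Section 3, we express the derivatives of the amplitude of $U(t)$ as iterated Duhamel integrals and deduce Theorem 1. In Section 4, we combine this formula with Lemma 2.1 to estimate quasimodes whose momenta are of size one. Section 5 reduces Theorem 2 to that case by rescaling. Section 6 contains the examples for Theorems 3 and 4. A sampling formula and a harmonic approximation are proved in the appendices.

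## 3. Reduction to moving potentials

The main result of this section is the following.

**Proposition 3.1.** *Let $V\in C_b^\infty$ and $L\ge1$ satisfy $\|\partial^\alpha V\|_\infty\le C_\alpha L$ for $|\alpha|\ge1$. Then for $0<|t|\le1$,*
$$\|U(t)\|_{L^1\to L^\infty}\le C\ell^{-d},\qquad\ell=\min\Big\{(h|t|)^{1/2},\frac h{L|t|}\Big\},$$
*where $C$ depends only on $d$ and on finitely many $C_\alpha$.*

For a real $\psi\in C_c^\infty(\mathbb R^d)$ and $t>0$, the operator
$$A(t)=\psi(hD)U(t)\psi(hD)$$
has a smooth kernel. We write this kernel as $e^{i|x-y|^2/2ht}b(t,x,y)$.

**Lemma 3.2.** *Let $V\in C_b^\infty$ and $\alpha\in\mathbb N^{2d}$. The operator $A_\alpha(t)$ with kernel $e^{i|x-y|^2/2ht}\partial_{x,y}^\alpha b$ is a finite linear combination, with universal coefficients, of operators*
$$t^{-|\beta|-|\beta'|}h^{-k}\,(\partial^\beta\psi)(hD)\,I(t)\,(\partial^{\beta'}\psi)(hD),\qquad|\beta|+|\beta'|+k\le|\alpha|.\tag{3.1}$$
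*Here $I(t)=U(t)$ if $k=0$. If $k\ge1$,*
$$I(t)=\int_{0<s_1<\dots<s_k<t}\varpi(s/t)\,U(t-s_k)W_kU(s_k-s_{k-1})\cdots W_1U(s_1)\,ds,\tag{3.2}$$
*where $\varpi$ is a universal polynomial and each $W_j$ is a derivative of $V$ of order between $1$ and $|\alpha|$.*

*Proof.* For $a,c\in\mathbb R^d$, put $v=(a-c)/t$ and
$$G_su(x)=e^{-\frac ih(v\cdot x+\frac12|v|^2s)}u(x+c+sv).$$
The operator $G_s$ is unitary, and $G_s\psi(hD)G_s^{-1}=\psi(hD+v)$. By Galilean invariance of the free equation, $U^{a,c}(s)=G_sU(s)G_0^{-1}$ is the propagator of $P+B(s)$, where
$$B(s)=V\Big(x+\frac sta+\Big(1-\frac st\Big)c\Big)-V(x).$$
Therefore
$$U^{a,c}(t)=\sum_{k\ge0}(ih)^{-k}\int_{0<s_1<\dots<s_k<t}U(t-s_k)B(s_k)\cdots B(s_1)U(s_1)\,ds.$$
Since $V\in C_b^\infty$, this series converges in operator norm together with all its derivatives in $(a,c)$.

On the other hand, one has
$$\frac{|x+a-y-c|^2}{2t}=\frac{|x-y|^2}{2t}+v\cdot(x-y)+\frac{t|v|^2}2.$$
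Hence $e^{i|x-y|^2/2ht}b(t,x+a,y+c)$ is the kernel of
$$G_tA(t)G_0^{-1}=\psi(hD+v)\,U^{a,c}(t)\,\psi(hD+v).$$
We apply $\partial_{a,c}^\alpha$ at $a=c=0$. As $B$ vanishes there, every factor $B(s_j)$ must be differentiated at least once. This gives (3.1) and (3.2). ∎

*Proof of Proposition 3.1.* Taking adjoints, we may assume $t>0$. Choose $\psi=\chi(\varepsilon\,\cdot)$ with $0<\varepsilon\le t$. Lemma 3.2 gives
$$\|A_\alpha(t)\|\lesssim\max\{1,Lt/h\}^{|\alpha|}\le\ell^{-|\alpha|}.$$

Fix $x_0,y_0\in\mathbb R^d$ and unit vectors $e,e'\in\mathbb C^N$. We apply Lemma A.1, with $\theta=\ell^2/(ht)\le1$, to the function
$$(X,Y)\mapsto\big(b(t,x_0+\ell X,y_0+\ell Y)e,e'\big)_{\mathbb C^N}.$$
For $x=x_0+\ell X$ and $y=y_0+\ell Y$, the phases $\theta|X-Y|^2/2$ and $|x-y|^2/(2ht)$ differ by an affine function of $(X,Y)$. So each inner integral in (A.1) equals $\ell^{|\alpha|-d}\langle A_\alpha(t)f,g\rangle$, where $f$ and $g$ are the products of plane waves with
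$$\ell^{-d/2}\chi_2\Big(\frac{y-y_0}\ell\Big)e\quad\text{and}\quad\ell^{-d/2}\overline{\chi_1}\Big(\frac{x-x_0}\ell\Big)e'.$$
These functions are bounded in $L^2$. Thus $|b(t,x_0,y_0)|\lesssim\ell^{-d}$ uniformly in $\varepsilon$, and we let $\varepsilon\to0$. ∎

*Proof of Theorem 1.* For $R\ge1$, put $V_R=V(0)+\chi(x/2R)(V-V(0))$, and denote the corresponding operators by $P_R$ and $U_R(t)$. Proposition 3.1 applies to $V_R$ with $L=R^{m-1}$. By (2.2) with $\tau=(h/L^2)^{1/3}$,
$$\|U_R(t)u\|_{L^q([0,1];L^r)}\lesssim h^{-\frac4{3q}}R^{\frac{2(m-1)}{3q}}\|u\|.\tag{3.3}$$

**Step 1: $m=1$.** We have $P_Ru\to Pu$ on the core $\mathscr S$, so $U_R(t)\to U(t)$ strongly. The bound of Proposition 3.1 is uniform in $R$, which proves (i). Then (2.2) gives (ii).

**Step 2: $m>1$.** We may assume $\nu\le1$. Put $Q_R=\chi(x/R)\chi(hD/R)$. We claim that
$$\|(1-Q_R)f\|+h^{-1}\|[Q_R,P]f\|\lesssim R^{-\nu}\|f\|_{\Sigma^\nu}.\tag{3.4}$$
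By interpolation, it suffices to check this for $\nu=0$ and $\nu=1$. The bound on $1-Q_R$ is clear. Next,
$$[Q_R,P]=\tfrac12[\chi(x/R),|hD|^2]\,\chi(hD/R)+\chi(x/R)\,[\chi(hD/R),V].$$
Applied to $f$, the first term has norm at most $ChR^{-1}\|\langle hD\rangle\chi(hD/R)f\|$. For the second term, we use Schur's test and
$$|V(x)-V(y)|\lesssim|x-y|\big(\min\{\langle x\rangle,\langle y\rangle\}+|x-y|\big).$$
This gives the bound $ChR^{-1}\min\{R\|f\|,\|\langle x\rangle f\|\}$, and (3.4) follows.

Let $u\in\mathscr S$. Put $S_1=Q_1$, and $S_R=Q_R-Q_{R/2}$ for $R=2,4,\dots$. The function $u_R(t)=S_RU(t)u$ is supported where $V=V_R$, so
$$(ih\partial_t-P_R)u_R=[S_R,P]U(t)u.$$
Duhamel's formula, together with (3.3), (3.4) and (2.1), gives
$$\|u_R\|_{L^q([0,1];L^r)}\lesssim h^{-\frac4{3q}}R^{\frac{2(m-1)}{3q}-\nu}\|u\|_{\Sigma^\nu}.$$
The sum over $R$ converges, which proves (ii). ∎

## 4. Estimates at unit momentum

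We keep the convention of Section 2.2 on constants. This section proves two propositions, the second being the main step towards the first.

**Proposition 4.1** (Quasimode estimate). *Let $\psi\in C_c^\infty(\mathbb R^d\setminus\{0\})$ and $2\le p\le\infty$. Then for $u\in H^2$,*
$$\|\psi(hD)u\|_p\lesssim h^{-\delta_{d-1}(p)}[u]_1,$$
*with an additional factor $(\log\frac2h)^{1/p_*}$ when $d\ge2$ and $p=p_*$.*

**Proposition 4.2** (Time-averaged kernel). *Let $d\ge2$, and let $A(t)$ be defined with a real radial $\psi\in C_c^\infty(\mathbb R^d\setminus\{0\})$. For $h\le T\le1$, and uniformly for $\varphi$ in a bounded subset of $C_c^\infty([1/2,2])$,*
$$\Big\|\int\varphi(t/T)A(t)\,dt\Big\|_{L^1\to L^\infty}\lesssim(hT)^{-n/2}+(T/h)^n.$$

### 4.1. Estimates for iterated integrals and surface sources

**Lemma 4.3.** *Let $I(t)$ and $k$ be as in Lemma 3.2, and let $\varphi$ be as above. Then for $f,g\in L^2$,*
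$$\Big|\int\varphi(t/T)\langle I(t)f,g\rangle\,dt\Big|\lesssim T^{k+1}\|\Lambda_T^{-1}f\|\,\|\Lambda_T^{-1}g\|.$$

*Proof.* Put $H=TP/h$. If $k=0$, the integral equals $T\langle\hat\varphi(H)f,g\rangle$, and we use $|\hat\varphi(\lambda)|\lesssim\langle\lambda\rangle^{-2}$.

If $k\ge1$, we take as variables the $k+1$ time increments in (3.2), divided by $T$. The integral becomes
$$T^{k+1}\int_{[0,\infty)^{k+1}}\omega(\tau)\,\big\langle W_ke^{-i\tau_{k-1}H}\cdots W_1e^{-i\tau_0H}f,\ e^{i\tau_kH}g\big\rangle\,d\tau.$$
The weight $\omega$ is smooth up to the boundary and compactly supported, since $1/2\le\sum\tau_j\le2$ on its support. We have
$$e^{\mp i\tau H}f=i(1\pm\partial_\tau)\,e^{\mp i\tau H}\Lambda_T^{-1}f.$$
Using this identity for $f$ and for $g$, we integrate by parts once in $\tau_0$ and once in $\tau_k$. Every resulting term, including the boundary terms, satisfies the stated bound because the $W_j$ are bounded. ∎

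**Lemma 4.4.** *Let $\psi\in C_c^\infty(\mathbb R^d\setminus\{0\})$ be real, and let $\ell\ge h$. Let $F=\delta(x_1-s)f(x')$, where $f$ is smooth and supported in $\{|x'|\le2\ell\}$. Then*
$$\|\Lambda_T^{-1}\psi(hD)F\|\lesssim T^{-1/2}\big(\|f\|+\ell\|\nabla f\|\big).$$

*Proof.* We estimate $\langle F,\psi(hD)u\rangle$ for $[u]_T\le1$. By a partition of unity, we may assume that $\psi$ satisfies the hypothesis of Lemma 2.1 for some $j$. If $j=1$, that lemma gives the bound $CT^{-1/2}\|f\|$.

If $j\ge2$, write $\psi=\xi_j\tilde\psi$ and $w=\tilde\psi(hD)u$. Then
$$|\langle F,\psi(hD)u\rangle|\le h\|\nabla f\|\,\|w(s,\cdot)\|_{L^2(|x_j|\le2\ell)}.$$
Bernstein's inequality in $x_1$, followed by Lemma 2.1 in the direction $x_j$, bounds the last factor by
$$Ch^{-1/2}\|w\|_{L^2(\{x\in\mathbb R^d:\,|x_j|\le2\ell\})}\lesssim(\ell/h)^{1/2}T^{-1/2}.$$
Since $(h\ell)^{1/2}\le\ell$, the lemma follows. ∎

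### 4.2. Proof of the kernel estimate

*Proof of Proposition 4.2.* Put $\ell=\min\{(hT)^{1/2},h/T\}$, so that $h\le\ell\le T$. We must bound the kernel at an arbitrary pair of points by $C\ell^{-n}$. Since $\psi$ is radial, a rigid motion reduces us to the pair $x_0=(s,0)$, $y_0=0$.

Fix unit vectors $e,e'\in\mathbb C^N$. We apply Lemma A.1 in the transversal variables only, that is, to the function
$$\mathbb R^{2n}\ni(X,Y)\mapsto\big(b(t,(s,\ell X),(0,\ell Y))e,e'\big)_{\mathbb C^N},$$
with $\theta=\ell^2/(ht)$. After multiplication by $e^{is^2/2ht}$, this expresses the $(e,e')$ entry of the kernel of $A(t)$ at $(x_0,y_0)$ as a finite sum of terms
$$\Big(\frac{\ell^2}{ht}\Big)^j\ell^{|\alpha|-n}\int_{\mathbb R^{2n}}\langle\zeta\rangle^{-2n-4}\,\langle A_\alpha(t)F_\zeta,G_\zeta\rangle\,d\zeta.$$
Here $\zeta=(\zeta_1,\zeta_2)$ and
$$F_\zeta=\delta(y_1)\,\ell^{-n/2}\chi_2(y'/\ell)e^{-i\zeta_2\cdot y'/\ell}e,\qquad G_\zeta=\delta(x_1-s)\,\ell^{-n/2}\overline{\chi_1}(x'/\ell)e^{i\zeta_1\cdot x'/\ell}e'.$$
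These sources **do not depend on $t$**. By Lemma 4.4,
$$\|\Lambda_T^{-1}(\partial^{\beta'}\psi)(hD)F_\zeta\|+\|\Lambda_T^{-1}(\partial^\beta\psi)(hD)G_\zeta\|\lesssim T^{-1/2}\langle\zeta\rangle.$$

We insert (3.1), integrate against $\varphi(t/T)$, and absorb the powers of $T/t$ into $\varphi$. By Lemma 4.3, each term is at most
$$C\Big(\frac{\ell^2}{hT}\Big)^j\ell^{|\alpha|-n}\,T^{-|\beta|-|\beta'|}\Big(\frac Th\Big)^k\int_{\mathbb R^{2n}}\langle\zeta\rangle^{-2n-2}d\zeta.$$
This is $O(\ell^{-n})$, because $\ell^2\le hT$, $\ell\le\min\{1,T,h/T\}$ and $|\beta|+|\beta'|+k\le|\alpha|$. ∎

### 4.3. Proof of the quasimode estimate

*Proof of Proposition 4.1.* By a partition of unity and an orthogonal change of variables, we may assume $\xi_1\ge c>0$ on $\operatorname{supp}\psi$. Let $[u]_1\le1$ and $w=\psi(hD)u$. From (2.3) and Lemma 2.1,
$$\|w\|+\|hD_1w\|+h^{-1}\|Pw\|+\sup_s\big(\|w(s,\cdot)\|+\|hD_1w(s,\cdot)\|\big)\lesssim1.\tag{4.1}$$
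Bernstein's inequality in $x'$ gives $\|w\|_\infty\lesssim h^{-n/2}$. This settles the cases $p=2$, $p=\infty$ and $d=1$.

For $d\ge2$, we shall prove
$$|\{|w|>\lambda\}|\lesssim h^{-2}\lambda^{-p_*},\qquad p_*=2+\frac6n.\tag{4.2}$$
The proposition follows from this, since
$$\|w\|_p^p\lesssim\int_0^{Ch^{-n/2}}\lambda^{p-1}\min\{\lambda^{-2},h^{-2}\lambda^{-p_*}\}\,d\lambda.$$
Indeed, the integral is $O(h^{-n(p-2)/3})$ for $2<p<p_*$, it is $O(h^{-2}\log\frac2h)$ for $p=p_*$, and it is $O(h^{d-np/2})$ for $p>p_*$.

**Step 1: choice of scales.** Define $\ell$ by $\lambda^2=C_0\ell^{-n}$, where $C_0$ is a large constant. If $\ell<h$, the level set is empty. If $\ell>h^{2/3}$, then (4.2) follows from Chebyshev's inequality. We therefore assume $h\le\ell\le h^{2/3}$ and put
$$T=h/\ell,\qquad\tau_0=\ell^2/h.$$
Then $h\le\tau_0\le T\le1$.

**Step 2: localization to slabs.** With $\vartheta$ as in (2.4), put $w_j=\vartheta(x_1/T-j)w$ for $j\in\mathbb Z$. We have
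$$\frac ThPw_j=\frac Th\vartheta\,Pw-i\vartheta'\,hD_1w-\frac h{2T}\vartheta''w,$$
where $\vartheta$ and its derivatives are evaluated at $x_1/T-j$. Hence (4.1) gives
$$[w_j]_T^2\lesssim T,\qquad\sum_j[w_j]_T^2\lesssim1.\tag{4.3}$$
The momenta of $w_j$ lie in a fixed compact subset of $\{\xi_1\ge c/2\}$. So $w_j=\Psi(hD)w_j$ for a fixed real radial $\Psi\in C_c^\infty(\mathbb R^d\setminus\{0\})$.

**Step 3: a dual estimate.** We claim that for $f\in L^1\cap L^2$,
$$\|\Lambda_T^{-1}\Psi(hD)f\|^2\lesssim T^{-1}\big(\tau_0\|f\|^2+\ell^{-n}\|f\|_1^2\big).\tag{4.4}$$
Choose $0\ne\phi\in C_c^\infty((-1,1))$ with $\hat\phi\ge0$, and put $\rho(t)=e^{-|t|}\phi(t)$. Then $\hat\rho$ is a positive multiple of $\langle\cdot\rangle^{-2}*\hat\phi$, so $\hat\rho\gtrsim\langle\cdot\rangle^{-2}$. By the spectral theorem, the left-hand side of (4.4) is at most
$$\frac CT\int\rho(t/T)\,\langle\Psi(hD)U(t)\Psi(hD)f,f\rangle\,dt.$$

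We split this integral smoothly into a part supported in $|t|\le2\tau_0$ and dyadic parts $|t|\sim\tau$ with $\tau_0\le\tau\le T$. The first part is $O(\tau_0\|f\|^2)$. Proposition 4.2, and its adjoint for $t<0$, bound the others by
$$C\sum_\tau\big((h\tau)^{-n/2}+(\tau/h)^n\big)\|f\|_1^2\lesssim\big((h\tau_0)^{-n/2}+(T/h)^n\big)\|f\|_1^2=2\ell^{-n}\|f\|_1^2.$$
This proves (4.4).

**Step 4: absorption.** Let $Z_j=\{|w|>\lambda\}\cap\{j\le x_1/T<j+1\}$ and $f=\mathbf 1_{Z_j}w/|w|$. Then
$$\lambda|Z_j|\le\langle w_j,f\rangle\le[w_j]_T\,\|\Lambda_T^{-1}\Psi(hD)f\|.$$
By (4.4) and the first bound in (4.3),
$$\lambda^2|Z_j|^2\le C\frac{\tau_0}T[w_j]_T^2\,|Z_j|+C\ell^{-n}|Z_j|^2,$$
with $C$ independent of $C_0$. If $C_0\ge2C$, the last term is absorbed by the left-hand side. Summing over $j$ with the second bound in (4.3), we obtain
$$|\{|w|>\lambda\}|\lesssim\frac{\tau_0}{T\lambda^2}=\frac{\ell^3}{h^2\lambda^2}\lesssim h^{-2}\lambda^{-2-6/n}.$$
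This is (4.2). ∎

## 5. Summation over momenta

We now prove Theorem 2. Replacing $V$ by $V-E$, we assume $E=0$. Let $u=\Pi_0u$ with $\|u\|=1$, and write $\gamma=\gamma(p)$.

### 5.1. Proof of Theorem 2 away from the turning points

Elliptic regularity on the range of $\Pi_0$ gives $\|\langle hD\rangle^ku\|\lesssim1$ and $\|\langle hD\rangle^kPu\|\lesssim h$ for every $k$.

Let $a\in C_b^\infty(\mathbb R^{2d})$ be a scalar symbol on whose support $(\frac12|\xi|^2+V(x))^{-1}$ exists and is uniformly bounded. The symbolic calculus [Zw, Chapter 4] gives $a(x,hD)=QP+hR$, where $Q$ and $R$ have symbols in $C_b^\infty$. By the Sobolev embedding,
$$\|a(x,hD)u\|_p\lesssim h^{1-d\gamma}.\tag{5.1}$$

The function $\operatorname{dist}(0,\operatorname{Spec}V(x))$ is Lipschitz. So there is $\theta\in C_b^\infty$, with bounds uniform in $E$, equal to $1$ on $\Omega_{0,c}$ and supported in $\Omega_{0,c/2}$. Choose $\psi\in C_c^\infty(\mathbb R^d\setminus\{0\})$ equal to $1$ for $c/4\le\frac12|\xi|^2\le\|V\|_\infty+1$. We apply (5.1) to $a=\theta(x)(1-\psi(\xi))$ and Proposition 4.1 to $\psi(hD)u$. This proves (ii). ∎

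### 5.2. Proof of Theorem 2 in the whole space

We may assume $p>2$. Let $\mu_0$ and $\mu_1$ be powers of $2$, with $h^{1/3}\le\mu_0<2h^{1/3}$ and $\mu_1$ a large constant. Put $\psi(\xi)=\chi(\xi)-\chi(2\xi)$ and $u_\mu=\psi(hD/\mu)u$. Then
$$u=\chi(hD/\mu_0)u+\sum_{\mu_0<\mu\le\mu_1}u_\mu+(1-\chi(hD/\mu_1))u,$$
where $\mu$ runs over powers of $2$. The first term is $O(h^{-2d\gamma/3})$ in $L^p$ by Bernstein's inequality. The last term is covered by (5.1).

Put $c_\mu=\|u_\mu\|+\frac\mu h\|Pu_\mu\|$. By (2.3),
$$c_\mu\lesssim\|u_\mu\|+\|(\nabla\psi)(hD/\mu)u\|+\mu+\frac h\mu,\qquad\text{hence}\qquad\sum_\mu c_\mu^2\lesssim1.$$
The substitution $x=\mu^2y$ transforms $hD_x/\mu$ into $h_\mu D_y$, where $h_\mu=h/\mu^3\le1$. It transforms $\mu^{-2}P$ into
$$-\frac{h_\mu^2}2\Delta_y+\mu^{-2}V(\mu^2y).$$
The derivatives of positive order of this potential are bounded uniformly in $\mu$. We apply Proposition 4.1 to $u_\mu$, with a cutoff equal to $1$ on $\operatorname{supp}\psi$, and obtain
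$$\|u_\mu\|_p\lesssim\mu^{-2d\gamma}h_\mu^{-\delta_{d-1}(p)}c_\mu=h^{-\frac{2d\gamma}3}h_\mu^\kappa c_\mu,\qquad\kappa=\min\Big\{\frac{2\gamma}3,\frac12-\frac{d\gamma}3\Big\}.\tag{5.2}$$
At $p=p_*$ there is an additional power of $\log(2/h_\mu)$. It is harmless, since $\kappa>0$ there.

If $d\gamma<3/2$, then $\kappa>0$ and the sum of (5.2) is $O(h^{-2d\gamma/3})$. If $d\gamma>3/2$, the sum is dominated by the terms $\mu\sim1$ and is $O(h^{1/2-d\gamma})$. If $d\gamma=3/2$ and $p<\infty$, the Littlewood–Paley inequality gives
$$\Big\|\sum u_\mu\Big\|_p\lesssim\Big(\sum\|u_\mu\|_p^2\Big)^{1/2}\lesssim h^{-1}.$$

There remains the case $d=3$, $p=\infty$. Fix $x_0$, and call $\mu$ *resonant* if $V(x_0)$ has an eigenvalue whose modulus lies in $[\mu^2/16,4\mu^2]$. There are at most $4N$ resonant values, and each contributes $O(h^{-1})$ by (5.2).

For the other values of $\mu$, the symbols $g_\mu(\xi)=\psi(\xi)(\frac12|\xi|^2+\mu^{-2}V(x_0))^{-1}$ form a bounded subset of $C_c^\infty$, and
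$$u_\mu=\mu^{-2}g_\mu(hD/\mu)\big(Pu-(V-V(x_0))u\big).$$
The Cauchy–Schwarz inequality and the bound $|V(y)-V(x_0)|\lesssim|y-x_0|$ give
$$|u_\mu(x_0)|\lesssim\mu^{-2}(\mu/h)^{3/2}(h+h/\mu)\lesssim h^{-1}h_\mu^{1/2}.$$
The sum of these terms is $O(h^{-1})$, which completes the proof of (i). ∎

## 6. Optimality of the exponents

All our examples come from the following construction.

**Proposition 6.1.** *Let $k\ge1$ and $N\ge N_k$. There is a Hermitian $N\times N$ potential $\Phi\in C_c^\infty(\mathbb R^k)$, supported in the unit ball and vanishing at $0$, with the following property. Let $0<\varepsilon<1/6$ and $M>0$. For small $h$, there exist real numbers $E_h\to0$ and functions $u_h\in C_c^\infty(B_h)$ such that*
$$\|u_h\|=1,\qquad\Big\|\Big(-\frac{h^2}2\Delta+\Phi-E_h\Big)u_h\Big\|\lesssim h^M.$$
*Here $B_h$ is a ball of radius $O(h^{2/3-\varepsilon})$ whose center tends to $0$. For $k=2,3$ and $N=2$, one may take $\Phi=\sum x_j\sigma_j$ near $0$, with $B_h$ centered at $0$.*

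### 6.1. Proof of Proposition 6.1

Adding a zero block, we may assume $N=N_k$.

**Case 1: avoided crossings ($N=k+1$).** For $j\ge2$, put $z_j=(1/j,0,\dots,0)$, $a_j=e^{-\sqrt j}$ and $b_j=2^{-j}$. Define
$$\Phi(x)=\sum_{j\ge2}a_j\,\chi\big(10j^2(x-z_j)\big)\begin{pmatrix}b_j&{}^t(x-z_j)\\x-z_j&-b_jI_k\end{pmatrix}.$$
The terms have disjoint supports, and the series converges with all its derivatives.

Given a small $h$, choose $j$ with $\frac12h^{2/3-\varepsilon}<b_j\le h^{2/3-\varepsilon}$. For $x=z_j+b_jy$ with $|y|\le1$, the operator becomes
$$a_jb_j\left(-\frac{\eta^2}2\Delta_y+\begin{pmatrix}1&{}^ty\\y&-I_k\end{pmatrix}\right),\qquad\eta=\frac h{a_j^{1/2}b_j^{3/2}}\le h^\varepsilon.$$
The largest eigenvalue $\sqrt{1+|y|^2}$ of this matrix is simple and has a nondegenerate minimum at $y=0$. Lemma B.1 gives the required functions.

**Case 2: conical crossings ($k=2,3$ and $N=2$).** Let $\Phi=x\cdot\sigma$ near $0$. For $l\in\mathbb N$, put
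$$Y=(x_1+ix_2)^l\,\mathbf e,\qquad Z=(x\cdot\sigma)Y,\qquad\mathbf e={}^t(1,0).$$
Since $(\sigma_1+i\sigma_2)\mathbf e=0$, the polynomials $Y$ and $Z$ are harmonic, of degrees $l$ and $l+1$. On the unit sphere they are orthogonal and have equal $L^2$ norms, and $(\omega\cdot\sigma)(Y\pm Z)=\pm(Y\pm Z)$.

In polar coordinates $x=\rho\omega$, consider functions of the form
$$\rho^{-\frac{k-1}2}\big(f_+(\rho)(Y+Z)(\omega)+f_-(\rho)(Y-Z)(\omega)\big).$$
With $\kappa=l+\frac{k-1}2$, the operator acts on ${}^t(f_+,f_-)\in L^2(d\rho;\mathbb C^2)$ as
$$-\frac{h^2}2\partial_\rho^2+\frac{h^2}{2\rho^2}(\kappa^2-\kappa\sigma_1)+\rho\sigma_3.$$
Put $\eta=1/\kappa$, $b=(h\kappa)^{2/3}$ and $\rho=by$. The operator becomes
$$b\Big(-\frac{\eta^2}2\partial_y^2+\frac{1-\eta\sigma_1}{2y^2}+y\sigma_3\Big).$$
At $\eta=0$, the upper eigenvalue $y+\frac1{2y^2}$ of the potential is simple and has a nondegenerate minimum at $y=1$. We choose $l=\lceil h^{-3\varepsilon/2}\rceil$, so that $b\sim h^{2/3-\varepsilon}$, and apply Lemma B.1 near $y=1$. ∎

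### 6.2. Proof of Theorem 3

**Lemma 6.2.** *Suppose that $\|u\|=1$, $\operatorname{supp}u\subset B$ and $\|(P-E)u\|\le h/2$. Then for $|t|\le1$ and $2\le p\le\infty$,*
$$\|U(t)u\|_p\ge\tfrac12|B|^{-\gamma(p)},\qquad\|\Pi_Eu\|_{L^p(B)}\ge\tfrac12|B|^{-\gamma(p)},\qquad\|U(t)\|_{L^1\to L^\infty}\ge\tfrac12|B|^{-1}.$$

*Proof.* The spectral theorem gives $|\langle U(t)u,u\rangle|\ge\frac12$ and $\langle\Pi_Eu,u\rangle\ge\frac34$. Hölder's inequality gives $\|u\|_{p'}\le|B|^{\gamma(p)}$, and the three bounds follow by duality. ∎

*Proof of (i).* Take $k=d$ in Proposition 6.1, let $e_1$ be the first coordinate vector, and put
$$V(x)=\sum_{R=1,4,16,\dots}R^m\,\Phi\Big(\frac xR-3e_1\Big).$$
The terms have disjoint supports, and $V$ satisfies Condition 1. For $y=x/R-3e_1$ in the unit ball,
$$P=R^m\Big(-\frac{\tilde h^2}2\Delta_y+\Phi(y)\Big),\qquad\tilde h=hR^{-1-m/2}.$$

When $\tilde h$ is small, Proposition 6.1 with $M=3$ gives a normalized quasimode $u$ with error $O(R^m\tilde h^3)\le h/2$. It is supported in a ball of radius $O(R\tilde h^{2/3-\varepsilon})$. Moreover $\|hDu\|^2=2\langle(P-V)u,u\rangle\lesssim R^m$, so that $\|u\|_{\Sigma^\nu}\lesssim R^\nu$.

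By Lemma 6.2 and the relation $d\gamma(r)=2/q$, the assumed estimate implies
$$h^{-\frac4{3q}}R^{\frac{2(m-1)}{3q}}\tilde h^{\frac{2\varepsilon}q}\lesssim h^{-a}R^\nu.$$
Letting $h\to0$ with $R=1$ gives the bound on $a$, since $\varepsilon$ is arbitrary. Letting $R\to\infty$ with $h$ fixed gives the bound on $\nu$. ∎

*Proof of (ii) and (iii).* For (ii), take $V=\Phi$ with $k=d$. Lemma 6.2, applied to $u_h$, gives the bound on $U(t)$ and the first branch of $\delta_d(p)$.

For (iii), take $V(x)=\Phi(x')$ with $k=d-1$. Choose $g\in C_c^\infty(\mathbb R)$ with $\|g\|=1$ and $\|g'\|\le\frac14$. For small $h$, Lemma 6.2 applies to $e^{ix_1/h}g(x_1)u_h(x')$ with $E=\frac12+E_h$. The support of this function lies in $\Omega_{E,1/4}$, because $V=o(1)$ there. This gives the first branch of $\delta_{d-1}(p)$.

The second branch follows from the usual scalar argument. In both cases, $V$ vanishes near some point $x_0$. Choose $f_0\in C_c^\infty$ with $\|f_0\|=1$ and $\|(\Delta+1)f_0\|\le\frac14$, and put $f=h^{-d/2}f_0((x-x_0)/h)$. Then $\|(P-\frac12)f\|\le\frac18$, so the spectral measure of $f$ gives mass at least $\frac34$ to $[\frac14,\frac34]$. Hence $\|\Pi_Ef\|\gtrsim h^{1/2}$ for some $E$ in this interval. Since $\|f\|_{p'}\lesssim h^{d\gamma(p)}$ and $\operatorname{supp}f\subset\Omega_{E,1/4}$, duality gives
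$$\|\Pi_E\|_{L^2\to L^p(\Omega_{E,1/4})}\gtrsim h^{\frac12-d\gamma(p)}.\qquad∎$$

*Proof of Proposition 1.1.* The upper bounds are contained in Theorems 1 and 2. A constant unitary matrix conjugates the linear part of $V$ to $x_1\sigma_1+x_2\sigma_2$. On $B_h$, the remainder is $O(h^{4/3-2\varepsilon})=o(h)$. So Lemma 6.2 applies to $u_h$ and gives the lower bounds. ∎

### 6.3. Proof of Theorem 4

Take $\Phi$, $u_h$ and $E_h$ from Proposition 6.1, with $k=1$, $N=2$ and $M=2$. Put $c=\|\Phi\|_\infty+1$ and
$$V(x)=e^{-ix_d\sigma_3/2}\big(\Phi(x_1)+c\sigma_3\big)e^{ix_d\sigma_3/2}.$$
One eigenvalue of $V(x)$ is at least $1$ and the other is at most $-1$. Multiplication by $e^{ix_d\sigma_3/2}$ preserves all $L^r$ norms and conjugates $P$ to
$$\tilde P=-\frac{h^2}2\Delta+\Phi(x_1)+\Big(c-\frac{h^2}2D_d\Big)\sigma_3+\frac{h^2}8.$$
The term responsible for the gap vanishes at the frequency $D_d=2c/h^2$.

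Let $g(t,x')$ solve $ih\partial_tg=-\frac{h^2}2\Delta_{x'}g$, with
$$g(0,x')=(\pi h)^{-n/4}e^{-|x'|^2/2h}e^{2icx_d/h^2}.$$
For $0\le t\le1$, $g(t)$ is a normalized Gaussian of width comparable to $h^{1/2}$, and $\|(c-\frac{h^2}2D_d)g(t)\|=O(h^{3/2})$. Therefore the function
$$w(t)=e^{-it(E_h+h^2/8)/h}u_h(x_1)g(t,x')$$
satisfies $\|(ih\partial_t-\tilde P)w\|=O(h^{3/2})$.

By Duhamel's formula, $|\langle e^{-it\tilde P/h}w(0),w(t)\rangle|\ge\frac12$ for small $h$. Since $\|w(t)\|_{r'}\lesssim h^{(\frac23-\varepsilon+\frac n2)\gamma(r)}$, we obtain
$$\|e^{-it\tilde P/h}w(0)\|_r\gtrsim h^{-(\frac d2+\frac16-\varepsilon)\gamma(r)}\qquad(0\le t\le1).$$
As $\frac d2\gamma(r)=\frac1q$, the theorem follows. ∎

## Appendix A. A sampling formula

**Lemma A.1.** *Let $k\ge1$. There is a finite family of quadruples $(j,\alpha,\chi_1,\chi_2)$, with $j\in\mathbb N$, $\alpha\in\mathbb N^{2k}$ and $\chi_1,\chi_2\in C_c^\infty(\{|X|\le2\})$, such that for all $b\in C^\infty(\mathbb R^{2k})$ and $\theta\in\mathbb R$,*
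$$b(0,0)=\sum\theta^j\int_{\mathbb R^{2k}}\langle\zeta\rangle^{-2k-4}\Big(\iint e^{\frac{i\theta}2|X-Y|^2-i\zeta\cdot(X,Y)}\,\partial^\alpha b(X,Y)\,\chi_1(X)\chi_2(Y)\,dX\,dY\Big)d\zeta.\tag{A.1}$$

*Proof.* Put $F=\chi(X)\chi(Y)e^{i\theta|X-Y|^2/2}b$. By Fourier inversion,
$$b(0,0)=F(0,0)=(2\pi)^{-2k}\int\langle\zeta\rangle^{-2k-4}\,\big((1-\Delta)^{k+2}F\big)^\wedge(\zeta)\,d\zeta.$$
We expand $(1-\Delta)^{k+2}F$ by Leibniz's rule. Derivatives of the exponential produce powers of $\theta$ and monomials in $(X,Y)$. The monomials, the derivatives of $\chi$ and the constants are included in $\chi_1$ and $\chi_2$. ∎

## Appendix B. Construction of quasimodes in a matrix well

The following harmonic approximation is standard. We include its proof for completeness.

**Lemma B.1.** *Let $\mathcal M(y,\eta)$ be a smooth Hermitian matrix defined near $(0,0)\in\mathbb R^k\times\mathbb R$. Suppose that $\mathcal M(y,0)$ has a simple eigenvalue $\lambda(y)$ with a nondegenerate minimum at $y=0$. Let $M>0$, and let $\omega$ be a small neighborhood of $0$. Then for small $\eta>0$, there exist $u\in C_c^\infty(\omega)$ with $\|u\|=1$ and a real number $E=\lambda(0)+O(\eta)$ such that*
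$$\Big\|\Big(-\frac{\eta^2}2\Delta+\mathcal M(y,\eta)-E\Big)u\Big\|=O(\eta^M).$$

*Proof.* We may assume $\lambda(0)=0$. Put $\epsilon=\eta^{1/2}$ and $y=\epsilon z$. The operator has a formal expansion $\sum\epsilon^jH_j$ with polynomial coefficients, where
$$H_0=\mathcal M,\qquad H_1=z\cdot\nabla_y\mathcal M,\qquad H_2=-\tfrac12\Delta_z+\tfrac12(z\cdot\nabla_y)^2\mathcal M+\partial_\eta\mathcal M,$$
and all matrices are evaluated at $(0,0)$. Let $e$ be a unit vector spanning $\ker H_0$, and let $S$ be the inverse of $H_0$ on $e^\perp$. Perturbation theory for the eigenvalue $\lambda$ gives $(H_1e,e)=z\cdot\nabla\lambda(0)=0$ and
$$\mathcal Lf:=(H_2(fe),e)-(H_1SH_1e,e)f=\Big(-\tfrac12\Delta_z+\tfrac12\lambda''(0)z\cdot z+(\partial_\eta\mathcal Me,e)\Big)f.$$
Let $f_0$ be the ground state of this harmonic oscillator, and $E_0$ its eigenvalue.

We look for formal series $u=\sum\epsilon^j(f_je+\epsilon g_j)$, with $g_j(z)\in e^\perp$, and $E=\sum\epsilon^{j+2}E_j$. Consider the coefficient of $\epsilon^{j+1}$ in the $e^\perp$ component of the equation, and that of $\epsilon^{j+2}$ in the $e$ component. For $j=0$, both vanish if $g_0=-f_0SH_1e$. For $j\ge1$, their vanishing amounts to
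$$g_j=-f_jSH_1e+a_j,\qquad(\mathcal L-E_0)f_j=E_jf_0+c_j,$$
where $a_j$ and $c_j$ are determined by the terms of index less than $j$.

By induction, $a_j$ and $c_j$ are polynomials multiplied by $f_0$. We choose $E_j$ so that $E_jf_0+c_j\perp f_0$, and solve for $f_j$ in the same class of functions. It remains to truncate the series at a high order, multiply by a cutoff supported in $\omega$, and normalize. Taylor's formula and the Gaussian decay give the error bound. Since the operator is symmetric, replacing $E$ by its real part does not increase the error. ∎
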